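\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\Prof}{\mathbb{P}\mathsf{rof}}
\newcommand{\Loose}{\mathbb{L}\mathsf{oose}}
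\newcommand{\Tight}{\mathbb{T}\mathsf{ight}}
\newcommand{\Elt}{\mathbb{E}\mathsf{lt}}
\newcommand{\Dbl}{\mathbf{Dbl}}
\newcommand{\Tw}{\mathbf{Tw}}
\newcommand{\Act}{\mathbf{Act}}
\newcommand{\Barrel}{\mathbf{Barrel}}
\newcommand{\TwMod}{\mathbf{TwMod}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Col}{Col}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\asc}{\mathfrak{a}}
\newcommand{\proto}{\mathrel{\ooalign{\hfil$\shortmid$\hfil\cr$\to$\cr}}}

\title{The representation theorem for twisted copresheaves\\ and the collage conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lambert, Myers, and Patterson match twisted copresheaves on a double category with cloven loosely discrete opfibrations, one object at a time. We extend their theorem to an equivalence of 2-categories and remove the need for a cleavage. The elements construction is fully faithful on morphisms and 2-cells, even when the base varies, and we determine its image. Any loosely discrete opfibration that lifts composable triples of proarrows up to isomorphism has a universal weak equivalence to a double category of elements; lifting pairs is not enough. Over an equipment, twisted copresheaves are biequivalent to all loosely discrete opfibrations with isofibrant domain, and the restriction on the domain cannot be dropped for any nonempty base. Finally, we prove the conjecture of the same authors that sections and collages are inverse 2-equivalences between double barrels and twisted bimodules.
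\end{abstract}

\tableofcontents

\section{Introduction}

The category of elements identifies copresheaves with discrete opfibrations, and much of its value comes from the fact that it identifies their morphisms too. For double categories, the version in which tight morphisms act goes back to Par\'e \cite{Par11} and Lambert \cite{Lam21}. The version in which loose morphisms act was recently introduced by Lambert, Myers, and Patterson \cite{LMP}. Its copresheaves are \emph{twisted copresheaves}, which send proarrows to functors and arrows to profunctors. Its opfibrations are \emph{loosely discrete opfibrations}: double functors $P\colon\bE\to\bB$ for which the functor
\[
  \pi_1=\langle s,P_1\rangle\colon \bE_1\to\bE_0\times_{\bB_0}\bB_1
\]
is an equivalence of categories.

The main theorem of \cite[\S6.2]{LMP} has two halves. A twisted copresheaf can be recovered from its double category of elements. Conversely, a \emph{cloven} loosely discrete opfibration admits a weak equivalence to a double category of elements. Here a cleavage consists of a section of $\pi_1$ together with a compatible pseudo-algebra structure. The theorem concerns objects only, and its extension to morphisms and 2-cells is left open there. It also leaves open what happens without a cleavage, and whether the weak equivalence can be made a genuine one \cite[Remark 6.15]{LMP}.

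We address all three questions. First, the elements construction is a 2-functor that induces isomorphisms of hom-categories (Theorem~\ref{thm:ff}). This remains true when the base varies along lax double functors and the 2-cells are relative modifications. A variant of the construction does the same for lax transformations.

Second, the algebraic part of a cleavage is automatic, since every section of $\pi_1$ extends to exactly one cleavage (Corollary~\ref{cor:cleavage}). The section can be dispensed with as well. It suffices that composable \emph{triples} of proarrows lift up to isomorphism. Under that condition, over any base, $P$ has a weak equivalence to a double category of elements, and this map is universal (Theorem~\ref{thm:reflection}). The number three is optimal (Proposition~\ref{prop:pairs}). Lifting conditions on strings are familiar from the fibrations of Segal spaces studied in \cite{BdB}. There, a condition on single arrows suffices, because the pullbacks involved are homotopy pullbacks. Here they are strict, and longer strings carry new information.

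Third, we determine the image of the elements construction and obtain a 2-equivalence over every base (Theorem~\ref{thm:rep}). When the base is isofibrant, as every equipment is, the result takes a form with no cleavage or lifting hypothesis at all: twisted copresheaves are biequivalent to loosely discrete opfibrations with isofibrant domain. One might hope for a biequivalence with \emph{all} loosely discrete opfibrations, or at least all cloven ones. That statement is false over every nonempty base (Proposition~\ref{prop:wobble}).

Our method is to treat a twisted copresheaf as a single category on which the base acts. On objects this point of view appears in \cite[\S6.3]{LMP}, and it rests on B\'enabou's description of normal lax functors into profunctors \cite{Ben}. The lax variant of the elements construction is a close relative of Bakovi\'c's action bicategory \cite{Bak} and of the double categories of contextful arrows of Capucci and Myers \cite{CM}.

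\subsection{Application to loose bimodules}

A bimodule between double categories in the loose direction can be modeled as a \emph{double barrel}, which is a double category over the walking proarrow. It can also be modeled as a \emph{twisted bimodule}, which is a twisted copresheaf on $\bC^\co\times\bD$. Sections and collages give 2-functors in both directions, and \cite[Conjecture 5.1]{LMP} asserts that they are inverse equivalences. We prove this conjecture, lax morphisms included (Theorem~\ref{thm:collage}).

The closest earlier result is that of Brown, Carlson, Libkind, and Myers \cite{BCLM}, who identify double barrels with pseudo-bimodules. What the conjecture requires in addition is that a left and a right action be traded for one action of a product. For bimodule categories over monoidal categories that trade is well known; see for instance \cite{Gre}.

\subsection{Conventions}

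Double categories and double functors are pseudo by default. We write $s,t\colon\bB_1\to\bB_0$ for source and target, $\circ$ for tight composition, and $\odot$ for loose composition in diagrammatic order. In subscripts, $m\odot n$ is shortened to $mn$. The \emph{constraints} of $\bB$ are $\asc\colon(m\odot n)\odot r\to m\odot(n\odot r)$, $\lambda\colon\id\odot m\to m$, and $\rho\colon m\odot\id\to m$. The \emph{sides} of a cell $\alpha$ are the arrows $s\alpha$ and $t\alpha$. The category of strings of $n$ composable proarrows, an iterated strict pullback, is $\bB_n$.

A lax functor $U$ has comparison cells $U_{m,n}\colon Um\odot Un\to U(m\odot n)$ and $U_x\colon\id_{Ux}\to U\id_x$. Double categories, lax functors, and tight transformations form the 2-category $\Dbl_l$, and $\Dbl$ is its restriction to double functors. A double functor $R$ is a \emph{weak equivalence} if $R_0$ and $R_1$ are equivalences of categories. A double category is \emph{isofibrant} if $\langle s,t\rangle\colon\bB_1\to\bB_0\times\bB_0$ is an isofibration. In an equipment this functor is a fibration \cite[Theorem 4.1]{Shu}, so equipments are isofibrant.

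A 2-functor is a \emph{2-equivalence} if it is an isomorphism on hom-categories and surjective on objects up to isomorphism. It is a \emph{biequivalence} if both conditions hold with ``equivalence'' in place of ``isomorphism.'' In a category over $\bB_0$, a morphism is \emph{vertical} if it lies over an identity. We use the axiom of choice freely.

\section{Twisted copresheaves as actions}

A twisted copresheaf $F$ on $\bB$ is a twisted normal lax functor from $\bB$ to $\Prof$ \cite[Definition 2.1]{LMP}. It assigns a category $Fx$ to each object, a profunctor $Ff$ to each arrow, a functor $Fm$ to each proarrow, and a map of profunctors $F\alpha$ to each cell. It has comparisons $F_{f,g}\colon Ff\odot Fg\to F(g\circ f)$ and invertible comparisons
\[
 F_x\colon\mathrm{Hom}_{Fx}\to F(1_x),\qquad F^{m,n}\colon Fn\circ Fm\Rightarrow F(m\odot n),\qquad F^x\colon 1\Rightarrow F(\id_x),
\]
subject to naturality, associativity, and unit axioms.

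Let $\Tw_l$ be the 2-category of twisted copresheaves on varying bases \cite[\S4.4]{LMP}. A morphism $F\to G$ is a lax functor $U$ between the bases together with a lax transformation $F\Rightarrow GU$. A 2-cell is a tight transformation $\tau$ together with a modification relative to $\tau$. Requiring the transformations $F\Rightarrow GU$ to be pseudo gives $\Tw$. Requiring also that $U$ and $\tau$ be identities gives the 2-category $\Tw(\bB)$ of twisted copresheaves on $\bB$, pseudo transformations, and modifications.

In this section we repackage these 2-categories in a form better suited to calculation.

\begin{definition}[Action]\label{def:action}
An \textbf{action} of $\bB$ consists of a category $A$, a functor $|{-}|\colon A\to\bB_0$, a functor
\begin{equation}\label{eq:act}
 A\times_{\bB_0}\bB_1\to A,\qquad (a,m)\mapsto a\cdot m,\qquad\text{where } |a|=sm \text{ and } |a\cdot m|=tm
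\end{equation}
on objects and on morphisms, and vertical natural isomorphisms
\[
 \mu_{a,m,n}\colon(a\cdot m)\cdot n\to a\cdot(m\odot n),\qquad \eta_a\colon a\to a\cdot\id_{|a|},
\]
such that
\begin{gather}
 (1\cdot\asc)\circ\mu_{a,mn,r}\circ(\mu_{a,m,n}\cdot1)=\mu_{a,m,nr}\circ\mu_{a\cdot m,n,r},\tag{A1}\label{A1}\\
 (1\cdot\lambda)\circ\mu_{a,\id,m}\circ(\eta_a\cdot1)=1_{a\cdot m}=(1\cdot\rho)\circ\mu_{a,m,\id}\circ\eta_{a\cdot m}.\tag{A2}\label{A2}
\end{gather}
\end{definition}

Actions are the pseudo-algebras for the pull-push monad of \cite[\S3.2]{LMP}.

\begin{definition}[2-category of actions]
A \textbf{morphism} from an action $A$ of $\bB$ to an action $A'$ of $\bB'$ consists of a lax functor $U\colon\bB\to\bB'$, a functor $h\colon A\to A'$ over $U_0$, and a vertical natural transformation $\phi_{a,m}\colon ha\cdot Um\to h(a\cdot m)$ such that
\begin{gather}
 \phi_{a,mn}\circ(1\cdot U_{m,n})\circ\mu=h\mu\circ\phi_{a\cdot m,n}\circ(\phi_{a,m}\cdot1),\tag{M1}\label{M1}\\
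 \phi_{a,\id}\circ(1\cdot U_{|a|})\circ\eta=h\eta.\tag{M2}\label{M2}
\end{gather}
A \textbf{2-cell} $(U,h,\phi)\Rightarrow(U',h',\phi')$ consists of a tight transformation $\tau\colon U\Rightarrow U'$ and a natural transformation $\theta\colon h\Rightarrow h'$ over $\tau_0$ such that
\begin{equation}
 \theta_{a\cdot m}\circ\phi_{a,m}=\phi'_{a,m}\circ(\theta_a\cdot\tau_m).\tag{M3}\label{M3}
\end{equation}
The composite of $(U,h,\phi)$ followed by $(V,k,\psi)$ is $(VU,\,kh,\,k\phi\circ\psi)$, and 2-cells compose componentwise. This defines a 2-category $\Act$.
\end{definition}

\begin{proposition}[Total category]\label{prop:dictionary}
There is a 2-equivalence $\Tw_l\to\Act$ over $\Dbl_l$, under which a transformation is pseudo if and only if $\phi$ is invertible. It restricts to a 2-equivalence over each fixed base.
\end{proposition}

\begin{proof}
We translate the definitions of \cite{LMP} axiom by axiom, using the names given there.

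\emph{Objects.} Given $F$, let $A$ have as objects the pairs $(x,a)$ with $a\in Fx$. A morphism $(x,a)\to(z,c)$ is a pair $(f,u)$ with $u\in Ff(a,c)$. Composition is given by $F_{f,g}$ and identities by $F_x(1_a)$. Associativity and unitality of the tight-to-loose comparisons make $A$ a category over $\bB_0$. They also show that $F_x$ identifies $Fx$ with the fiber over $x$, and that the fibers act on the profunctors $Ff$ by composition in $A$. Up to isomorphism, every category over $\bB_0$ arises in this way from its fibers and its sets of morphisms over each $f$.

Put $a\cdot m=Fm(a)$ and $u\cdot\alpha=F\alpha(u)$. Naturality of the tight-to-loose composition comparisons says that
\[
 (v\cdot\beta)\circ(u\cdot\alpha)=(v\circ u)\cdot(\beta\circ\alpha).
\]
Naturality of the tight-to-loose identity comparisons says that $u\cdot1_m=Fm(u)$ for vertical $u$. So the data $Fm$ and $F\alpha$, subject to these two axioms, amount to a functor \eqref{eq:act}. In the reverse direction, each $F\alpha$ is a map of profunctors because that functor preserves composition with vertical morphisms.

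Let $\mu$ and $\eta$ have the components of $F^{m,n}$ and $F^x$. The two naturality axioms for the loose-to-tight comparisons say that $\mu$ and $\eta$ are natural with respect to all morphisms. Their associativity and unitality axioms are \eqref{A1} and \eqref{A2}. Hence $A$ is an action, and every action is isomorphic over $\bB$ to one of this form.

\emph{Morphisms.} Let $G$ have total category $A'$. By \cite[Construction 2.10]{LMP}, the total category of $GU$ is the pullback of $A'$ along $U_0$, and its loose-to-tight comparisons are $(1\cdot U_{m,n})\circ\mu$ and $(1\cdot U_x)\circ\eta$. Consider a lax transformation $\kappa\colon F\Rightarrow GU$ \cite[Definition 4.1]{LMP}. Its components $\kappa_x$ and $\kappa_f$, subject to the two functoriality axioms, amount to a functor $h$ over $U_0$. Its naturality comparisons $\kappa_m$ amount to vertical morphisms $\phi_{a,m}$ that are natural in each fiber. Naturality with respect to cells says that $\phi$ is natural on all of $A\times_{\bB_0}\bB_1$. The two coherence axioms are \eqref{M1} and \eqref{M2}.

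\emph{2-cells.} Consider a modification relative to $\tau$ \cite[Definition 4.16]{LMP}. Its component at $x$ is a map out of a hom-profunctor, so it amounts to a family $\theta_a\in G\tau_x(ha,h'a)$ that is natural in $a\in Fx$. Tight-to-loose equivariance says that $\theta$ is natural on all of $A$. Loose-to-tight equivariance is \eqref{M3}.

Under these bijections, the composite of transformations in \cite[Lemma 4.6]{LMP} has comparison $k\phi\circ\psi$. The vertical composite and the whiskerings of \cite[\S4.4]{LMP} become those of natural transformations. Thus the bijections form a 2-functor.
\end{proof}

From now on we identify twisted copresheaves with actions.

\section{The elements construction on morphisms and cells}

\begin{construction}[Elements]
Let $A$ be an action of $\bB$. The double category $\Elt_l(A)$ of \textbf{lax elements} has tight category $A$. A proarrow $a\proto b$ is a pair $(m,\bar m)$, where $m\colon|a|\proto|b|$ is a proarrow and $\bar m\colon a\cdot m\to b$ is vertical. A cell $(m,\bar m)\to(n,\bar n)$ with sides $f$ and $g$ is a cell $\alpha\colon m\to n$ with sides $|f|$ and $|g|$ such that
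\[
 g\circ\bar m=\bar n\circ(f\cdot\alpha).
\]
Loose composites and identities are
\[
 (m,\bar m)\odot(n,\bar n)=\bigl(m\odot n,\ \bar n\circ(\bar m\cdot1)\circ\mu^{-1}\bigr),\qquad \id_a=(\id_{|a|},\eta_a^{-1}).
\]
Cells compose as in $\bB$, which is legitimate because $\mu$ and $\eta$ are natural. By \eqref{A1} and \eqref{A2}, the constraints of $\bB$ are cells of $\Elt_l(A)$. Two cells with the same boundary are equal as soon as they are equal in $\bB$, so the double category axioms are inherited. The projection $\Pi\colon\Elt_l(A)\to\bB$ is a strict double functor.

Keeping only the proarrows with $\bar m$ invertible gives the double category of \textbf{elements} $\Elt(A)$ of \cite[\S3.3]{LMP}.
\end{construction}

\begin{lemma}[Maps into elements]\label{lem:maps}
Let $A$ be an action of $\bB$ and let $Q\colon\bE\to\bB$ be a lax functor. Lax functors $H\colon\bE\to\Elt_l(A)$ with $\Pi H=Q$ correspond bijectively to pairs $(h,\chi)$, where $h\colon\bE_0\to A$ is a functor over $Q_0$ and
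\[
 \chi_u\colon ha\cdot Qu\to hb\qquad(u\colon a\proto b)
\]
is a vertical transformation, natural in $u\in\bE_1$, such that
\begin{gather}
 \chi_{uv}\circ(1\cdot Q_{u,v})\circ\mu=\chi_v\circ(\chi_u\cdot1),\tag{L1}\label{L1}\\
 \chi_{\id_a}\circ(1\cdot Q_a)\circ\eta=1.\tag{L2}\label{L2}
\end{gather}
The functor $H$ lands in $\Elt(A)$ if and only if $\chi$ is invertible, and $H$ is pseudo if $Q$ is. Tight transformations $H\Rightarrow H'$ over $\tau\colon Q\Rightarrow Q'$ correspond bijectively to transformations $\theta\colon h\Rightarrow h'$ over $\tau_0$ such that
\begin{equation}
 \theta_b\circ\chi_u=\chi'_u\circ(\theta_a\cdot\tau_u).\tag{L3}\label{L3}
\end{equation}
\end{lemma}

\begin{proof}
Write $H_0=h$ and $Hu=(Qu,\chi_u)$. The values of $H$ on cells, its comparison cells, and the cell components of a transformation all have prescribed boundaries and prescribed images in $\bB$. They exist exactly when, respectively, $\chi$ is natural, \eqref{L1} and \eqref{L2} hold, and \eqref{L3} holds. Every remaining axiom is an equation between parallel cells that already holds in $\bB$. Finally, a cell is invertible when its sides and its image in $\bB$ are.
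\end{proof}

Let $\Dbl_l^{\to}$ be the arrow 2-category of $\Dbl_l$. Its morphisms are strictly commuting squares and its 2-cells are compatible pairs of transformations.

\begin{theorem}[Full faithfulness]\label{thm:ff}
The two elements constructions extend to 2-functors
\[
 \Elt_l\colon\Tw_l\to\Dbl_l^{\to}\qquad\text{and}\qquad\Elt\colon\Tw\to\Dbl_l^{\to}
\]
that are isomorphisms on hom-categories. In particular, so is $\Elt\colon\Tw(\bB)\to\Dbl/\bB$ for every $\bB$.
\end{theorem}

\begin{proof}
One argument covers both cases. Fix actions $A$ and $A'$ and a lax functor $U$ between their bases. By Lemma~\ref{lem:maps}, a lax functor over $U$ between their double categories of elements is a pair $(h,\chi)$.

Let $\phi_{a,m}$ be the component of $\chi$ at $(m,1)\colon a\proto a\cdot m$. Since $(a,m)\mapsto(m,1)$ is a functor, $\phi$ is natural. The identity $1_m$ is a cell $(m,1)\to(m,\bar m)$ with sides $1$ and $\bar m$, and naturality of $\chi$ at this cell gives
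\begin{equation}\label{eq:chi}
 \chi_{(m,\bar m)}=h\bar m\circ\phi_{a,m}.
\end{equation}
Conversely, \eqref{eq:chi} defines a natural $\chi$ from any natural $\phi$. On $\Elt(A)$, the transformation $\chi$ is invertible if and only if $\phi$ is.

By \eqref{eq:chi} and naturality of $\phi$, equation \eqref{L1} at $(m,\bar m)$ and $(n,\bar n)$ is equation \eqref{M1} postcomposed with $h(\bar n\circ(\bar m\cdot1)\circ\mu^{-1})$. This morphism is invertible when $\bar m$ and $\bar n$ are identities, so \eqref{L1} and \eqref{M1} are equivalent. In the same way, \eqref{L2} is \eqref{M2} postcomposed with $h\eta^{-1}$, and \eqref{L3} is \eqref{M3} postcomposed with $h'\bar m$. We have obtained bijections on morphisms and on 2-cells. They preserve composites and identities, by \eqref{eq:chi} for morphisms and trivially for 2-cells.
\end{proof}

\begin{remark}[Lax transformations]
Formula \eqref{eq:chi} is the one proposed in \cite[Remark 4.7]{LMP}. When $\phi$ is not invertible it does not land in $\Elt(A')$, which is why lax elements are needed.
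\end{remark}

\section{Loosely discrete opfibrations}

For a double functor $P\colon\bE\to\bB$ and $n\ge1$, consider the functor
\[
 \pi_n\colon\bE_n\to\bE_0\times_{\bB_0}\bB_n,\qquad(u_1,\dots,u_n)\mapsto(su_1,Pu_1,\dots,Pu_n).
\]
If $\pi_1$ is fully faithful then so is every $\pi_n$, since a string of cells can be lifted one cell at a time from the left.

\begin{definition}[Lifting strings]
A loosely discrete opfibration \textbf{lifts $n$-strings} if $\pi_k$ is essentially surjective, and hence an equivalence, for $1\le k\le n$.
\end{definition}

If $\pi_1$ is surjective on objects, then so is every $\pi_n$. Thus cloven loosely discrete opfibrations lift strings of every length. This applies to $\Pi\colon\Elt(A)\to\bB$. Indeed, $(m,1)$ lifts $(a,m)$, and the right side $g=\bar n\circ(f\cdot\alpha)\circ\bar m^{-1}$ of a cell is determined by $f$ and $\alpha$.

\subsection{Weak cleavages}

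In the absence of a cleavage, the object $a\cdot m$ need not exist in $\bE_0$. We therefore allow $\bE_0$ to be enlarged.

\begin{definition}[Weak cleavage]
A \textbf{weak cleavage} for a loosely discrete opfibration $P\colon\bE\to\bB$ consists of a category $A$ over $\bB_0$, a functor $j\colon\bE_0\to A$ over $\bB_0$ that is injective on objects, a functor as in \eqref{eq:act}, and a vertical natural isomorphism
\[
 e_u\colon ja\cdot Pu\to jb\qquad(u\colon a\proto b).
\]
Writing $J_0=j$ and $J_k=(j\times1)\pi_k\colon\bE_k\to A\times_{\bB_0}\bB_k$, we require:
\begin{enumerate}[label=(W\arabic*),noitemsep]
 \item $J_0$, $J_1$, and $J_2$ are equivalences;
 \item every object of $A$ is vertically isomorphic to one of the form $ja\cdot m$.
\end{enumerate}
\end{definition}

We will repeatedly use the fact that restriction along an equivalence $J_k$ is a bijection on natural transformations. Invertibility, verticality, and equations between transformations can all be checked after restriction.

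\begin{lemma}[Automatic coherence]\label{lem:auto}
Suppose that $P$ lifts $3$-strings and has a weak cleavage. There are unique $\mu$ and $\eta$ that make $A$ an action and make $(j,e)$ satisfy \eqref{L1} and \eqref{L2}. For the resulting double functor $R\colon\bE\to\Elt(A)$ over $\bB$, the functor $R_k$ is an equivalence whenever $J_k$ is.
\end{lemma}

\begin{proof}
Since $e$ and the comparison cells of $P$ are invertible, \eqref{L1} and \eqref{L2} prescribe $\mu J_2$ and $\eta J_0$ as vertical natural isomorphisms. By (W1) these extend uniquely to $\mu$ and $\eta$.

It suffices to check \eqref{A2} at $J_1u$ for $u\colon a\proto b$. Using the unit axioms of $P$, naturality, \eqref{L1}, and \eqref{L2}, we find
\begin{align*}
 e_u\circ(1\cdot\lambda)\circ\mu\circ(\eta\cdot1)
 &=e_{\id\odot u}\circ(1\cdot P_{\id,u})\circ\mu\circ\bigl([(1\cdot P_a)\circ\eta]\cdot1\bigr)\\
 &=e_u\circ\bigl([e_{\id}\circ(1\cdot P_a)\circ\eta]\cdot1\bigr)=e_u,\\
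 e_u\circ(1\cdot\rho)\circ\mu\circ\eta
 &=e_{u\odot\id}\circ(1\cdot P_{u,\id})\circ\mu\circ(1\cdot P_b)\circ\eta\\
 &=e_{\id}\circ(1\cdot P_b)\circ\eta\circ e_u=e_u.
\end{align*}
Cancelling $e_u$ gives \eqref{A2}.

Next we check \eqref{A1} at $J_3(u,v,w)$. Define isomorphisms
\[
 E=e_{u(vw)}\circ\bigl(1\cdot[P_{u,vw}\circ(1\odot P_{v,w})]\bigr),\qquad
 E'=e_{(uv)w}\circ\bigl(1\cdot[P_{uv,w}\circ(P_{u,v}\odot1)]\bigr).
\]
The associativity axiom of $P$ and naturality of $e$ at $\asc_{u,v,w}$ give $E\circ(1\cdot\asc)=E'$. Naturality of $\mu$ and \eqref{L1} give
\begin{align*}
 E'\circ\mu\circ(\mu\cdot1)&=e_w\circ\bigl([e_{uv}\circ(1\cdot P_{u,v})\circ\mu]\cdot1\bigr),\\
 E\circ\mu\circ\mu&=e_{vw}\circ(1\cdot P_{v,w})\circ\mu\circ\bigl((e_u\cdot1)\cdot1\bigr).
\end{align*}
By \eqref{L1} again, both right-hand sides equal $e_w\circ(e_v\cdot1)\circ((e_u\cdot1)\cdot1)$. This proves \eqref{A1} at $J_3(u,v,w)$. Because $P$ lifts $3$-strings, \eqref{A1} now holds at $(c,m,n,r)$ whenever $c$ is in the image of $j$.

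By (W2), it remains to prove \eqref{A1} at $(c\cdot m,n,r,q)$ for such $c$. That equation is a pentagon. Repeated use of $\mu_{c,-,-}$ identifies its five vertices with the objects $c\cdot x$, where $x$ ranges over the five bracketings of $m\odot n\odot r\odot q$. These identifications carry each edge to the image under $c\cdot(-)$ of the corresponding edge of the associativity pentagon in $\bB$. For the edge $1\cdot\asc$ this is naturality of $\mu$. For the other four edges it is naturality together with \eqref{A1} at
\[
 (c,m,n,r),\qquad(c,m,n\odot r,q),\qquad(c,m\odot n,r,q),\qquad(c,m,n,r\odot q).
\]
The pentagon in $\bB$ commutes, so $A$ is an action.

Lemma~\ref{lem:maps} now provides $R$. We have $R_0=J_0$, and for $k\ge1$ the functor $J_k$ is $R_k$ followed by the equivalence $\pi_k$ of $\Elt(A)$. The last claim follows.
\end{proof}

\begin{corollary}[Cleavages are sections]\label{cor:cleavage}
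Let $P$ be a loosely discrete opfibration. Every section of $\pi_1$ on objects extends uniquely to a cleavage in the sense of \cite[Definition 3.11]{LMP}. In particular, $P$ admits a cleavage if and only if $\pi_1$ is surjective on objects.
\end{corollary}

\begin{proof}
Since $\pi_1$ is fully faithful, the section extends uniquely to a functor $\sigma$ with $\pi_1\sigma=1$, and there is a unique $\epsilon\colon\sigma\pi_1\Rightarrow1$ with $\pi_1\epsilon=1$. This is the invertible counit of an adjunction with identity unit. Then
\begin{equation}\label{eq:cloven}
 A=\bE_0,\qquad j=1,\qquad a\cdot m=t\sigma(a,m),\qquad e=t\epsilon
\end{equation}
is a weak cleavage, with (W2) witnessed by $e_{\id_a}$. The rest of a cleavage is an action structure $(\mu,\eta)$ satisfying two further conditions, called associativity and unitality in \cite{LMP}. These conditions are \eqref{L1} and \eqref{L2} for $(1,e)$, so Lemma~\ref{lem:auto} applies.
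\end{proof}

\begin{lemma}[Universality]\label{lem:universal}
In the situation of Lemma~\ref{lem:auto}, for every action $A'$ of $\bB$, the functor
\[
 \Tw(\bB)(A,A')\to(\Dbl/\bB)(\bE,\Elt(A')),\qquad\kappa\mapsto\Elt(\kappa)\circ R,
\]
is fully faithful and surjective on objects.
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{lem:maps}, the functor sends $(h,\phi)$ to $(hj,\chi)$, where
\begin{equation}\label{eq:restrict}
 \chi_u=he_u\circ\phi_{ja,Pu}.
\end{equation}
The assignment $\theta\mapsto\theta j$ is a bijection on vertical transformations. Equation \eqref{M3} at $J_1u$, postcomposed with the isomorphism $h'e_u$, is \eqref{L3}. Hence the functor is fully faithful.

Now let $(k,\chi)$ be any double functor $\bE\to\Elt(A')$ over $\bB$. For each $b\in A$ we choose objects $c_b\in\bE_0$ and $hb\in A'$ and isomorphisms
\[
 g_b\colon jc_b\to b,\qquad g'_b\colon kc_b\to hb,\qquad\text{with }|g_b|=|g'_b|.
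\]
If $b=jc$, take $c_b=c$, $hb=kc$, and identities. Otherwise choose a vertical isomorphism $w\colon ja\cdot m\to b$ and an isomorphism $(f,\zeta)\colon\pi_1u\to(a,m)$, and put
\[
 c_b=tu,\qquad hb=ka\cdot m,\qquad g_b=w\circ(jf\cdot\zeta)\circ e_u^{-1},\qquad g'_b=(kf\cdot\zeta)\circ\chi_u^{-1}.
\]
Both isomorphisms lie over $t\zeta$. A morphism $b\to d$ of $A$ has the form $g_d\circ jf\circ g_b^{-1}$ for a unique $f$, and we let $h$ send it to $g'_d\circ kf\circ(g'_b)^{-1}$. Then $h$ is a functor over $\bB_0$ with $hj=k$.

By (W1), equation \eqref{eq:restrict} determines a vertical natural isomorphism $\phi$. Postcompose \eqref{M1} at $J_2(u,v)$ with the isomorphism $h(e_{uv}\circ(1\cdot P_{u,v}))$. By naturality of $\phi$, the left side becomes $\chi_{uv}\circ(1\cdot P_{u,v})\circ\mu$. By \eqref{L1} for $e$ and naturality of $\phi$, the right side becomes $\chi_v\circ(\chi_u\cdot1)$. These agree by \eqref{L1} for $\chi$. Likewise, postcomposing \eqref{M2} at $ja$ with $h(e_{\id}\circ(1\cdot P_a))$ turns both sides into identities, by \eqref{L2} for $\chi$ and for $e$. So $(h,\phi)$ is a morphism of actions, and it is sent to $(k,\chi)$.
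\end{proof}

\subsection{Opfibrations without a cleavage}

\begin{theorem}[Reflection]\label{thm:reflection}
Let $\bB$ be any double category, and let $P\colon\bE\to\bB$ be a loosely discrete opfibration that lifts $3$-strings. There are a twisted copresheaf $A$ and a weak equivalence $R\colon\bE\to\Elt(A)$ over $\bB$ such that composition with $R$ gives an equivalence
\[
 \Tw(\bB)(A,A')\simeq(\Dbl/\bB)(\bE,\Elt(A'))
\]
for every twisted copresheaf $A'$. Moreover, if $P$ lifts $n$-strings, then $R_k$ is an equivalence for all $k<n$.
\end{theorem}

\begin{proof}
Suppose that $P$ lifts $n$-strings, with $n\ge3$. By Lemmas \ref{lem:auto} and \ref{lem:universal}, it is enough to construct a weak cleavage, independent of $n$, for which $J_k$ is an equivalence when $k<n$.

Let $\tilde A$ have as objects the pairs $(a,\xi)$, where $a\in\bE_0$ and $\xi\colon Pa\to x$ is an isomorphism. A morphism $(a,\xi)\to(a',\xi')$ is any $f\colon a\to a'$, and it lies over $\xi'\circ Pf\circ\xi^{-1}$. The functor $ja=(a,1)$ lies over $\bB_0$, is injective on objects, and is an equivalence of categories. Hence every $J_k\colon\bE_k\to\tilde A\times_{\bB_0}\bB_k$ is fully faithful.

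By a \emph{lift} of $(c,m)\in\tilde A\times_{\bB_0}\bB_1$ we mean a proarrow $u$ with an isomorphism $(f,\zeta)\colon J_1u\to(c,m)$. Given a lift, call $b\in\tilde A$ a \emph{value} of $(c,m)$ if there is an isomorphism $g\colon j(tu)\to b$ over $t\zeta$. The object $(tu,t\zeta)$ is a value. Any two lifts are uniquely isomorphic, since $J_1$ is fully faithful. So the notion of value does not depend on the lift, and any two values are vertically isomorphic.

Let $A\subseteq\tilde A$ be the full subcategory of values of pairs $(ja,m)$. It contains $ja$, which is a value of $(ja,P\id_a)$. Thus $j\colon\bE_0\to A$ is an equivalence.

Let $b$ be a value of $(ja,m_0)$, and let $m_1,\dots,m_k$ be a string starting at $|b|$, with $1\le k<n$. Choose an isomorphism
\[
 (f,\zeta_0,\dots,\zeta_k)\colon J_{k+1}(u_0,\dots,u_k)\to(ja,m_0,\dots,m_k).
\]
There is an isomorphism $g\colon j(tu_0)\to b$ over $t\zeta_0=s\zeta_1$. Hence $(g,\zeta_1,\dots,\zeta_k)$ is an isomorphism from $J_k(u_1,\dots,u_k)$ to $(b,m_1,\dots,m_k)$. This shows that $J_k\colon\bE_k\to A\times_{\bB_0}\bB_k$ is an equivalence. Furthermore, $u_0\odot u_1$ together with $(f,(\zeta_0\odot\zeta_1)\circ P_{u_0,u_1}^{-1})$ is a lift of $(ja,m_0\odot m_1)$. So every value of $(b,m_1)$ is a value of that pair, and therefore lies in $A$.

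For each $(c,m)\in A\times_{\bB_0}\bB_1$, choose a lift $(u,f,\zeta)$ and a value $g\colon j(tu)\to c\cdot m$. Given a morphism $(w,\alpha)\colon(c,m)\to(c',m')$, let $\gamma\colon u\to u'$ be the unique cell with
\[
 J_1\gamma=(f',\zeta')^{-1}\circ(w,\alpha)\circ(f,\zeta),
\]
and put $w\cdot\alpha=g'\circ j(t\gamma)\circ g^{-1}$. This morphism lies over $t\alpha$, and we obtain a functor \eqref{eq:act}.

Finally, when $(c,m)=J_1v$, the chosen $(f,\zeta)$ equals $J_1\delta$ for a unique isomorphism $\delta\colon u\to v$. Put $e_v=j(t\delta)\circ g^{-1}$. This is vertical, and it is natural in $v$ by the definition of $w\cdot\alpha$. Condition (W2) holds because any two values are vertically isomorphic.
\end{proof}

\begin{corollary}[Recognition]
A double functor $P\colon\bE\to\bB$ admits a double functor $R\colon\bE\to\Elt(A)$ over $\bB$ with every $R_n$ an equivalence, for some twisted copresheaf $A$, if and only if every $\pi_n$ is an equivalence.
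\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{thm:reflection}. Conversely, $(R_0\times1)\pi_n=\pi_nR_n$ is an equivalence and $R_0\times1$ is fully faithful, so the functor $\pi_n$ of $P$ is an equivalence.
\end{proof}

\subsection{The representation theorem}

We next identify the opfibrations for which $R$ can be inverted.

\begin{definition}[Replete opfibration]
A loosely discrete opfibration is \textbf{replete} if $\pi_1$ is surjective on objects and, for every proarrow $u\colon a\proto b$ and vertical isomorphism $g\colon b\to b'$, there is a cell $\gamma\colon u\to u'$ such that $\pi_1\gamma$ is an identity and $t\gamma=g$. It is \textbf{uniquely replete} if, in addition, the pair $(u',\gamma)$ is always unique.
\end{definition}

The following is the standard way to invert a weak equivalence; compare \cite[\S4.4]{Gra}.

\begin{lemma}[Inversion]\label{lem:invert}
Let $R\colon\bE\to\bF$ be a weak equivalence. Suppose that for each object $b$ of $\bF$ we have an object $Kb$ and an isomorphism $\varepsilon_b\colon RKb\to b$. Suppose that for each $w\colon b\proto b'$ we have a proarrow $Kw\colon Kb\proto Kb'$ and an invertible cell $\varepsilon_w\colon RKw\to w$ with sides $\varepsilon_b$ and $\varepsilon_{b'}$. Then $K$ extends uniquely to a double functor for which $\varepsilon\colon RK\Rightarrow1$ is a tight transformation, and there is an invertible $\delta\colon KR\Rightarrow1$ with $R\delta=\varepsilon R$.
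\end{lemma}

\begin{proof}
The transformation axioms for $\varepsilon$ prescribe the images under $R$ of the values of $K$ on arrows and cells, and of its comparison cells. The images of the components of $\delta$ are also prescribed. Since $R_0$ and $R_1$ are fully faithful, these data exist uniquely. Their boundaries and axioms can be checked after applying $R$, where they hold by conjugation with $\varepsilon$.
\end{proof}

The \emph{pseudo-slice} of $\Dbl$ over $\bB$ has the same objects as $\Dbl/\bB$. A morphism $P\to P'$ is a double functor $H$ with an invertible transformation $\tau\colon P'H\Rightarrow P$. A 2-cell is a transformation $H\Rightarrow H'$ compatible with $\tau$ and $\tau'$.

\begin{theorem}[Representation theorem]\label{thm:rep}
Let $\bB$ be a double category. The elements construction is
\begin{enumerate}[(i)]
 \item a 2-equivalence from $\Tw(\bB)$ to the full sub-2-category of $\Dbl/\bB$ on the uniquely replete loosely discrete opfibrations;
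 \item a biequivalence from $\Tw(\bB)$ to the full sub-2-category of $\Dbl/\bB$ on the replete ones;
 \item when $\bB$ is isofibrant, a biequivalence from $\Tw(\bB)$ to the full sub-2-category of the pseudo-slice on all loosely discrete opfibrations with isofibrant domain.
\end{enumerate}
Parts (i) and (ii) also hold over a varying base, with $\Tw$ and $\Dbl_l^{\to}$ in place of $\Tw(\bB)$ and $\Dbl/\bB$.
\end{theorem}

\begin{proof}
\emph{Parts (i) and (ii).} The opfibration $\Elt(A)\to\bB$ is uniquely replete: for $u=(m,\bar m)$, the only possibility is $u'=(m,g\circ\bar m)$ with $\gamma=1_m$. By Theorem~\ref{thm:ff}, only essential surjectivity remains, whether or not the base varies.

Let $P$ be replete and use the weak cleavage \eqref{eq:cloven}. Then $R_0$ is the identity, $R_1$ is fully faithful, and $Ru=(Pu,t\epsilon_u)$. Via $u\mapsto\epsilon_u$, the preimages under $R$ of a proarrow $(m,\bar m)\colon a\proto b$ correspond bijectively to the cells $\gamma$ out of $\sigma(a,m)$ with $\pi_1\gamma=1$ and $t\gamma=\bar m$. So $R_1$ is surjective on objects. If $P$ is uniquely replete, $R_1$ is bijective on objects and $R$ is an isomorphism. In general, Lemma~\ref{lem:invert} applies with $\varepsilon=1$. Since $P=\Pi R$, both $K$ and $\delta$ lie over $\bB$, so $R$ is an equivalence in $\Dbl/\bB$.

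\emph{Part (iii).} We first check that $\Elt(A)$ is isofibrant. Given $(m,\bar m)\colon a\proto b$ and isomorphisms $f\colon a\to a'$ and $g\colon b\to b'$, choose an invertible cell $\alpha\colon m\to m'$ with sides $|f|$ and $|g|$. Then $\alpha$ is an invertible cell from $(m,\bar m)$ to $(m',g\circ\bar m\circ(f\cdot\alpha)^{-1})$ with sides $f$ and $g$.

The functor $A\to\bB_0$ is an isofibration as well. Given an isomorphism $\xi\colon|a|\to y$, choose an invertible cell $\alpha$ out of $\id_{|a|}$ with sides $1$ and $\xi$. Then $(1\cdot\alpha)\circ\eta_a$ lifts $\xi$.

Now let $H=(h,\chi)\colon\bE\to\Elt(A)$ be a double functor and let $\tau\colon\Pi H\Rightarrow P$ be invertible. Lift $\tau_0$ to a natural isomorphism $\theta\colon h\Rightarrow h'$ and define $\chi'$ by \eqref{L3}. Since $\tau$ is compatible with comparison cells, $(h',\chi')$ satisfies \eqref{L1} and \eqref{L2} over $P$. So every morphism into $\Elt(A)$ in the pseudo-slice is isomorphic to a strictly commuting one. The 2-cells between strictly commuting morphisms are the same in both slices. By Theorem~\ref{thm:ff}, the elements construction is therefore an equivalence on hom-categories.

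Finally, let $P$ be a loosely discrete opfibration with isofibrant domain. We show by induction that $P$ lifts all strings. Suppose that
\[
 (f,\zeta_1,\dots,\zeta_k)\colon\pi_k(u_1,\dots,u_k)\to(a,m_1,\dots,m_k)
\]
is invertible, and that $m_{k+1}$ continues the string. Isofibrancy of $\bB$ gives an invertible $\zeta\colon m'\to m_{k+1}$ with $s\zeta=t\zeta_k$. Choose an isomorphism $(g,\zeta')\colon\pi_1u_{k+1}\to(tu_k,m')$. By isofibrancy of $\bE$ we may take $g$ to be an identity. Then $u_{k+1}$ and $\zeta\circ\zeta'$ extend the lift.

Theorem~\ref{thm:reflection} thus provides a weak equivalence $R\colon\bE\to\Elt(A)$ over $\bB$. Choose isomorphisms $\varepsilon_b\colon RKb\to b$. For each $w\colon b\proto b'$, choose an invertible cell $Ru\to w$. Its sides determine isomorphisms $su\cong Kb$ and $tu\cong Kb'$, and transporting $u$ along them gives $Kw$ and $\varepsilon_w$. By Lemma~\ref{lem:invert}, $R$ is an equivalence in $\Dbl$, and hence in the pseudo-slice.
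\end{proof}

\begin{example}[An opfibration with no cleavage]
Include spans in a skeleton of the category of finite sets into all spans of finite sets. This is a loosely discrete opfibration between equipments, so Theorems \ref{thm:reflection} and \ref{thm:rep}(iii) apply to it. It has no cleavage, because $\pi_1$ is not surjective on objects.
\end{example}

\subsection{Sharpness}

Theorem~\ref{thm:rep} cannot be extended to all cloven opfibrations, and the number three in Theorem~\ref{thm:reflection} cannot be lowered.

\begin{proposition}[Weak equivalence cannot be improved]\label{prop:wobble}
Over every nonempty double category $\bB$ there is a cloven loosely discrete opfibration that is not equivalent to any $\Elt(A)$, either in the slice or in the pseudo-slice.
\end{proposition}

\begin{proof}
Let $G$ be a nontrivial group, viewed as a category. Let $\Tight(G)$ be the double category with tight category $G$ whose proarrows and cells are all loose identities. For the projection $\bB\times\Tight(G)\to\bB$, the functor $\pi_1$ is an isomorphism, so this is a cloven loosely discrete opfibration.

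Suppose that $K=(K',K'')\colon\Elt(A)\to\bB\times\Tight(G)$ is an equivalence with $K'\cong\Pi$. Then $A$ has an object $a$. For $1\ne g\in G$, there is an automorphism $f$ of $a$ with $Kf=(1,g)$, and $f$ is vertical because $K'\cong\Pi$. Hence $\Elt(A)$ has a cell
\[
 (\id,\eta_a^{-1})\to(\id,f\circ\eta_a^{-1})
\]
with sides $1_a$ and $f$. Every cell of $\Tight(G)$ has equal sides, so $g=K''f=1$, a contradiction.
\end{proof}

Thus the difficulty observed in \cite[Remark 6.15]{LMP} is a real obstruction. In particular, the equivalence in \cite[Corollary 6.18]{LMP} has to be understood as a weak equivalence out of $\bE$.

\begin{proposition}[Lifting pairs is not enough]\label{prop:pairs}
There is a loosely discrete opfibration $\bE\to\bB$ of finite strict double categories that lifts $2$-strings, but admits no weak equivalence over $\bB$ to or from any $\Elt(A)$.
\end{proposition}

\begin{proof}
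Let $\bB$ have objects $0,1,2,3$, one proarrow $(i,j)$ for each $i\le j$, and only identity arrows and cells. Let $S$ and $T$ range over the three-element subsets of $\{0,1,2,3\}$. For $i\le j$ in $S$, define $c(S,i,j)\in\mathbb Z/2$ to be zero, except that $c(\{0,1,2\},0,1)=1$. Let $\bE$ have
\begin{itemize}[noitemsep]
 \item objects $(S,i)$ with $i\in S$;
 \item as arrows $(S,i)\to(T,i)$, the elements of $\mathbb Z/2$, composed by addition;
 \item one proarrow $(S,i,j)\colon(S,i)\proto(S,j)$ for each $i\le j$ in $S$;
 \item one cell $(S,i,j)\to(T,i,j)$ with sides $g$ and $g'$ whenever $g'=g+c(S,i,j)+c(T,i,j)$.
\end{itemize}
Cells are clearly closed under tight composition. They are closed under loose composition over $i\le j\le k$ because either two of the indices agree or $S=T$. So $\bE$ is a strict double category over $\bB$. The functor $\pi_1$ is fully faithful since $g$ determines $g'$. Both $\pi_1$ and $\pi_2$ are essentially surjective since any three indices lie in some $S$.

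If the fiber of $A$ over $0$ is nonempty, then $\Elt(A)$ has a composable string over $0<1<2<3$. Since $\bE$ has none, there is no weak equivalence $\Elt(A)\to\bE$ over $\bB$.

Now let $(h,\chi)\colon\bE\to\Elt(A)$ be any double functor over $\bB$. Define a functor $X$ from $\bE_0$ to the fiber of $A$ over $3$ by $X(S,i)=h(S,i)\cdot(i,3)$. For $u=(S,i,j)$, put
\[
 X_u=(\chi_u\cdot1)\circ\mu^{-1}\colon X(S,i)\to X(S,j).
\]
These isomorphisms are natural in $u$, and $X_{u\odot v}=X_v\circ X_u$ by \eqref{L1} and \eqref{A1}.

For each $i$, identify the objects $X(S,i)$ along the images of the arrows $0\in\mathbb Z/2$, and let $z_i$ be the automorphism induced by $1\in\mathbb Z/2$. By naturality, $X_{(S,i,j)}$ is a morphism $X_{ij}$ independent of $S$, with the single exception $X_{(\{0,1,2\},0,1)}=z_1\circ X_{01}$. The three subsets containing $3$ give
\[
 X_{13}\circ X_{01}=X_{03}=X_{23}\circ X_{02},\qquad X_{23}\circ X_{12}=X_{13},
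\]
and hence $X_{12}\circ X_{01}=X_{02}$. The subset $\{0,1,2\}$ gives $X_{12}\circ z_1\circ X_{01}=X_{02}$. Therefore $z_1=1$. Naturality also gives $z_3\circ X_{13}=X_{13}\circ z_1$, so $z_3=1$. But $\eta$ identifies $h$ with $X$ over $3$. Thus $h$ is not faithful, and $(h,\chi)$ is not a weak equivalence.
\end{proof}

\section{Double barrels and collages}

A double barrel is a double functor $\bM\to\Loose$ into the walking proarrow, and we write $\Barrel_l=\Dbl_l/\Loose$. If $\bC$ and $\bD$ are the two fibers of $\bM$, then
\[
 \bM_0=\bC_0+\bD_0,\qquad\bM_1=\bC_1+A+\bD_1,
\]
where $A$ is the category of proarrows from $\bC$ to $\bD$ and all cells between them.

A twisted bimodule is a twisted copresheaf on $\bC^\co\times\bD$, where $\bC^\co$ reverses the proarrows of $\bC$ \cite[Definition 5.6]{LMP}. In particular, its loose-to-tight comparisons are invertible. Proarrows of $\bC^\co\times\bD$ compose by $(p,q)\odot(p',q')=(p'\odot p,\,q\odot q')$. By Proposition~\ref{prop:dictionary}, we may regard the 2-category $\TwMod_l$ of twisted bimodules as follows. Its objects are actions of products $\bC^\co\times\bD$. Its morphisms are tuples $(U,V,h,\phi)$ with $(U^\co\times V,h,\phi)$ a morphism of actions. Its 2-cells are tuples $(\alpha,\beta,\theta)$ with $(\alpha^\co\times\beta,\theta)$ a 2-cell of actions.

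\subsection{Sections}

The 2-functor $\Sec\colon\Barrel_l\to\TwMod_l$ of \cite[\S5.1]{LMP} sends $\bM$ to the category $A$ above, with action
\[
 a\cdot(p,q)=(p\odot a)\odot q
\]
and with $\mu$ and $\eta$ given by the constraints of $\bM$.

A morphism of barrels $H\colon\bM\to\bM'$ consists of lax functors $U$ and $V$ between the fibers, a functor $h\colon A\to A'$ over $U_0\times V_0$, and natural globular comparison cells
\[
 l_{p,a}\colon Up\odot ha\to h(p\odot a),\qquad r_{a,q}\colon ha\odot Vq\to h(a\odot q).
\]
These satisfy two unit axioms and three associativity axioms, the latter for strings of the forms $(p',p,a)$, $(p,a,q)$, and $(a,q,q')$. The morphism $\Sec H$ is $(U,V,h,\phi)$, where
\begin{equation}\label{eq:sec}
 \phi_{p,a,q}=r_{pa,q}\circ(l_{p,a}\odot1)
\end{equation}
and $\phi_{p,a,q}$ stands for $\phi_{a,(p,q)}$. On 2-cells, $\Sec$ keeps the same components.

\begin{proposition}[Full faithfulness of sections]\label{prop:sec}
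The 2-functor $\Sec$ is an isomorphism on hom-categories.
\end{proposition}

\begin{proof}
Suppose first that $\bM$ and $\bM'$ are strict, and fix $U$, $V$, and $h$. For $a\colon x\proto y$, equations \eqref{M1} and \eqref{M2} read
\begin{gather}
 \phi_{p',paq,q'}\circ(1\odot\phi_{p,a,q}\odot1)=\phi_{p'p,a,qq'}\circ(U_{p',p}\odot1\odot V_{q,q'}),\label{eq:S1}\\
 \phi_{\id,a,\id}\circ(U_x\odot1\odot V_y)=1.\label{eq:S2}
\end{gather}
If $\phi$ comes from $(l,r)$ by \eqref{eq:sec}, the unit axioms give
\begin{equation}\label{eq:lr}
 l_{p,a}=\phi_{p,a,\id}\circ(1\odot1\odot V_y),\qquad r_{a,q}=\phi_{\id,a,q}\circ(U_x\odot1\odot1).
\end{equation}
So $\Sec$ is injective on morphisms.

Conversely, given $\phi$, define natural cells $l$ and $r$ by \eqref{eq:lr}. Their unit axioms are both \eqref{eq:S2}. Let $p\colon x'\proto x$. Interchange, \eqref{eq:S1}, and the unit axioms of $U$ and $V$ give
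\begin{align*}
 l_{p',pa}\circ(1\odot l_{p,a})
 &=\phi_{p'p,a,\id}\circ\bigl(U_{p',p}\odot1\odot[V_{\id,\id}\circ(V_y\odot V_y)]\bigr)\\
 &=l_{p'p,a}\circ(U_{p',p}\odot1),\\
 r_{pa,q}\circ(l_{p,a}\odot1)
 &=\phi_{p,a,q}\circ\bigl([U_{\id,p}\circ(U_{x'}\odot1)]\odot1\odot[V_{\id,q}\circ(V_y\odot1)]\bigr)\\
 &=\phi_{p,a,q}.
\end{align*}
The mirror images of these calculations give associativity at $(a,q,q')$ and the equation $l_{p,aq}\circ(1\odot r_{a,q})=\phi_{p,a,q}$. Thus all three associativity axioms hold, and \eqref{eq:sec} returns $\phi$.

A 2-cell of barrels is a triple $(\alpha,\beta,\theta)$, of the same type as in $\TwMod_l$, such that
\[
 \theta_{pa}\circ l=l'\circ(\alpha_p\odot\theta_a),\qquad\theta_{aq}\circ r=r'\circ(\theta_a\odot\beta_q).
\]
By \eqref{eq:sec}, these equations imply \eqref{M3}, which reads $\theta_{paq}\circ\phi=\phi'\circ(\alpha_p\odot\theta_a\odot\beta_q)$. Conversely, put $q=\id_y$ in \eqref{M3}, precompose with $1\odot1\odot V_y$, and use $\beta_{\id_y}\circ V_y=V'_y\circ\id_{\beta_y}$. This gives the first equation, and the second is symmetric. The strict case is proved.

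Every double category is equivalent in $\Dbl$ to a strict one \cite[Theorem 7.5]{GP}. Since $\Loose$ has only identity arrows and cells, every transformation into it is an identity. Hence every barrel is equivalent in $\Barrel_l$ to a strict one. As 2-functors preserve equivalences, $\Sec$ is an equivalence on all hom-categories.

It remains to see that $\Sec$ is bijective on morphisms. If $\Sec H=\Sec H'$, the identity 2-cell comes from a transformation $H\Rightarrow H'$ with identity components, so $H=H'$. Given $\kappa=(U,V,h,\phi)$, choose an isomorphism $\Sec H'\cong\kappa$. Conjugating the comparison cells of $H'$ by its components gives a morphism of barrels $H$ with underlying data $(U,V,h)$. Then $\Sec H$ is isomorphic to $\kappa$ by a 2-cell with identity components, so $\Sec H=\kappa$ by \eqref{M3}.
\end{proof}

\subsection{Collages}

The discussion preceding \cite[Conjecture 5.1]{LMP} anticipates that a coherence principle is needed. We prove one by the usual normal form argument.

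Fix an action $A$ of $\bC^\co\times\bD$. A \emph{word} is a formal bracketed composite of proarrow variables and identities. An \emph{expression} has the form $(\cdots(a\cdot b_1)\cdots)\cdot b_k$ with $k\ge0$, where $a$ is a variable for an object of $A$ and each $b_i$ is a pair of words, one in $\bC$ and one in $\bD$. Call a cell between pairs of words \emph{canonical} if each of its two components is built from constraints and their inverses. Call a map between expressions \emph{structural} if it is built from the maps $\mu^{\pm1}$, $\eta^{\pm1}$, and $1\cdot c$ with $c$ canonical, using composition and the operations $(-)\cdot1_b$.

\begin{lemma}[Coherence]\label{lem:coherence}
Between two expressions with the same string of $\bC$-variables and the same string of $\bD$-variables, there is exactly one structural map.
\end{lemma}

\begin{proof}
For each expression $X$, define a pair of words $\overline X$ and a structural isomorphism $\nu_X\colon X\to a\cdot\overline X$ by
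\[
 \overline a=(\id,\id),\qquad\nu_a=\eta,\qquad\overline{Y\cdot b}=\overline Y\odot b,\qquad\nu_{Y\cdot b}=\mu\circ(\nu_Y\cdot1).
\]
We claim that each structural map $g\colon X\to X'$ satisfies $\nu_{X'}\circ g=(1\cdot c)\circ\nu_X$ for some canonical $c$. Using naturality of $\mu$ and $\eta$ throughout, we can take
\begin{itemize}[noitemsep]
 \item $c=\asc_{\overline Y,b,b'}$ for $g=\mu_{Y,b,b'}$, by \eqref{A1};
 \item $c=\rho_{\overline Y}^{-1}$ for $g=\eta_Y$, by \eqref{A2};
 \item $c=1\odot c'$ for $g=1_Y\cdot c'$;
 \item $c=c'\odot1$ for $g=g'\cdot1_b$, where $c'$ is the cell obtained for $g'$.
\end{itemize}
The claim is stable under composites and inverses, so it holds in general. Apply the coherence theorem for bicategories \cite{MP} separately to the loose bicategories of $\bC$ and $\bD$. It gives exactly one canonical $c\colon\overline X\to\overline{X'}$. Thus $\nu_{X'}^{-1}\circ(1\cdot c)\circ\nu_X$ is the unique structural map.
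\end{proof}

\begin{construction}[Collage]
Following \cite[Construction 5.8]{LMP}, the \textbf{collage} $\Col A$ is the barrel with tight category $\bC_0+\bD_0$ and category of proarrows $\bC_1+A+\bD_1$. Its mixed composites are
\[
 p\odot a=a\cdot(p,\id),\qquad a\odot q=a\cdot(\id,q),
\]
and similarly for cells. Its mixed associators and unitors are the structural maps. By Lemma~\ref{lem:coherence}, they agree with those of \cite{LMP}, where the associator at $(p,a,q)$ passes through $a\cdot(p,q)$. Every edge of a mixed pentagon or triangle is structural, so the same lemma shows that $\Col A$ is a double category.

For a morphism $\kappa=(U,V,h,\phi)$, the collage $\Col\kappa$ of \cite[Construction 5.11]{LMP} has underlying data $(U,V,h)$. Its comparison cells at $a\colon x\proto y$ are
\begin{equation}\label{eq:col}
 l_{p,a}=\phi_{p,a,\id}\circ(1\cdot(1,V_y)),\qquad r_{a,q}=\phi_{\id,a,q}\circ(1\cdot(U_x,1)).
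\end{equation}
On 2-cells, $\Col$ keeps the same components.
\end{construction}

\begin{theorem}[Collage conjecture]\label{thm:collage}
The 2-functor $\Sec\colon\Barrel_l\to\TwMod_l$ is a 2-equivalence over $\Dbl_l\times\Dbl_l$, and there are 2-natural isomorphisms $1\cong\Sec\Col$ and $1\cong\Col\Sec$. A morphism of barrels is pseudo if and only if the corresponding $U$, $V$, and transformation are pseudo.
\end{theorem}

\begin{proof}
The action $\Sec\Col A$ has underlying category $A$. Its action functor is
\[
 a*(p,q)=(a\cdot(p,\id))\cdot(\id,q),
\]
and its isomorphisms $\mu$ and $\eta$ are structural. Let $\iota\colon a*(p,q)\to a\cdot(p,q)$ be the structural map. For $I_A=(1,1,1,\iota)$, equations \eqref{M1} and \eqref{M2} compare parallel structural maps, so they hold by Lemma~\ref{lem:coherence}. Thus
\[
 I_A\colon A\to\Sec\Col A
\]
is an isomorphism in $\TwMod_l$. With Proposition~\ref{prop:sec}, this shows that $\Sec$ is a 2-equivalence.

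It follows formally that $A\mapsto\Col A$ extends uniquely to a 2-functor for which $I$ is 2-natural, and that this 2-functor is inverse to $\Sec$ up to 2-natural isomorphism. We must check that it is the collage 2-functor. On 2-cells it keeps the same components, because $\Sec$ does and $I_A$ has identity underlying functors.

Let $\kappa=(U,V,h,\phi)\colon A\to A'$, and let $H$ be the morphism of barrels with $\Sec H\circ I_A=I_{A'}\circ\kappa$. Then $H$ has underlying data $(U,V,h)$, and the comparison $\phi^H$ of $\Sec H$ satisfies
\[
 h\iota\circ\phi^H=\phi\circ\iota.
\]
The unitors $\rho\colon a*(p,\id)\to p\odot a$ and $\lambda\odot1\colon a*(\id,q)\to a\odot q$ are structural, so they are instances of $\iota$. By \eqref{eq:sec}, the unit axioms of $H$ therefore give
\[
 l_{p,a}=h\iota\circ\phi^H_{p,a,\id}\circ(1*(1,V_y))\circ\iota^{-1},\qquad
 r_{a,q}=h\iota\circ\phi^H_{\id,a,q}\circ(1*(U_x,1))\circ\iota^{-1}.
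\]
Substituting $\phi\circ\iota$ for $h\iota\circ\phi^H$ and using naturality of $\iota$ yields \eqref{eq:col}. So $H=\Col\kappa$.

The claim about pseudo morphisms follows from \eqref{eq:sec} and \eqref{eq:col}.
\end{proof}

\begin{remark}[Models of loose bimodules]
Fix $\bC$ and $\bD$ and restrict to pseudo morphisms that are the identity on both. Theorems \ref{thm:rep} and \ref{thm:collage} then give 2-equivalences among three models of a loose bimodule: double barrels from $\bC$ to $\bD$, twisted bimodules, and uniquely replete loosely discrete opfibrations over $\bC^\co\times\bD$. A loose universal property expressed as an equivalence of bimodules, such as a twisted adjunction \cite[Example 4.13]{LMP}, may therefore be checked in any of the three.
\end{remark}

\end{document}
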